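# Subexponential ends in nonpositive curvature, and pinching of negatively curved manifolds of finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Wu proved that the ends of a finite-volume manifold with $-1\le K\le0$ and visibility universal cover have virtually nilpotent fundamental groups. They asked whether, more strongly, such a manifold has a finite-volume metric of pinched negative curvature. We prove this in all dimensions when $-1\le K<0$. We also replace visibility by a weaker, purely topological hypothesis. For $-1\le K\le 0$, every end of subexponential growth is diffeomorphic to an infranilmanifold times a ray. For $-1\le K<0$, a pinched finite-volume metric exists if and only if all ends have subexponential growth.

## 1. Introduction

Throughout, $(M^n,g)$ is a smooth, complete, connected, noncompact manifold with $n\ge2$ and $-1\le K\le0$, and $X$ is its universal cover. A metric is *pinched* if its sectional curvature lies between two negative constants.

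### Previous results

Suppose that $M$ has finite volume and $X$ is a visibility manifold.

- Eberlein [Eb] proved that the ends of $M$ are quotients of horoballs.
- Ji and Wu [JW1, Theorem 1.2] proved that their fundamental groups are virtually nilpotent, with index bounded in terms of $n$. They later extended virtual nilpotency to a Tits alternative for visibility CAT(0) spaces with bounded packing [JW2].
- Qian [Q, Theorem 1.6] proved that the cross-sections are diffeomorphic to infranilmanifolds. He allows synthetic curvature bounds and assumes only that the injectivity radius tends to zero, but still requires visibility.

Ji and Wu also proposed a strengthening of their theorem [JW1, Question 1.12]: does $M$ admit a complete pinched metric of finite volume? Qian proved this for $n=3$ [Q, Theorem 1.8]. The case $-1\le K<0$ of the question is recorded by Senska [Se]. To my knowledge it was open for every $n\ge4$.

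### New results

Call an end of $M$ *thin* if it has a neighbourhood in which the injectivity radius tends to zero at infinity. If $M$ has finite volume, all its ends are thin.

Call an end *subexponential* if it has a connected neighbourhood $U$ such that every finitely generated subgroup of the image of $\pi_1U\to\pi_1M$ has subexponential growth. We do not assume that the end is isolated or tame, or that this image is finitely generated.

**Theorem A.** *A thin subexponential end has a neighbourhood isometric to the quotient of a horoball in $X$ by a subgroup $\Gamma\le\pi_1M$ acting cocompactly on horospheres. This cusp is diffeomorphic to $(0,\infty)\times\Sigma$, where $\Sigma$ is a closed infranilmanifold. In particular, $\Gamma$ has a nilpotent subgroup of index at most $3^{(n-1)^2}$.*

**Theorem B.** *Suppose in addition that $K<0$ at all points of one horospherical cross-section $S$ of the cusp. Then $g$ can be changed beyond $S$ to a smooth complete metric for which the region beyond $S$ is pinched and has finite volume. If $\Gamma$ is virtually abelian, the new metric can be taken to have constant curvature far out in the cusp.*

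**Corollary C.** *Let $(M,g)$ have finite volume and $-1\le K<0$. The following are equivalent.*

1. *Every end of $M$ is subexponential.*
2. *$M$ has a complete finite-volume metric with $-1\le K\le0$ and visibility universal cover.*
3. *$M$ has a complete pinched metric of finite volume.*

*The metric in (3) can be chosen to agree with $g$ on any given compact set.*

Thus the question of Ji and Wu has a positive answer for negatively curved manifolds of every dimension. The proof needs $K<0$ only on the compact complement of the open cusps. I do not settle the question when zero curvature is allowed on that compact part.

Visibility implies that the ends are subexponential [JW1, Theorem 5.1], but the converse fails even when $K<0$. For example, give a torus cusp of a hyperbolic 3-manifold the metric $dt^2+a(t)^2dx^2+e^{-2t}dy^2$, where $a$ is strictly convex, has bounded second derivative, and decreases to a positive limit. There is then a parabolic isometry of positive translation length, which visibility forbids [Wu].

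The growth hypothesis is necessary for the conclusions. It cannot be weakened to amenability or solvability, since Sol cusps occur with $-1<K<0$ [NP].

### Method

We first show that a suitable limit of the cusp is homogeneous along horospheres, and is the product of a Euclidean space and a uniformly contracting factor (§4). We then deform this limit, through negative curvature, to a warped product with almost flat fibre (§5). Finally we transfer the deformation to the cusp (§6). A small conformal change, started at $S$, provides the room for gluing at arbitrarily large depth.

## 2. Tools

We use basic CAT(0) geometry [BH], the Margulis lemma [BGS], equivariant Gromov–Hausdorff convergence [FY], and the following facts.

**(T1) Transverse spaces** [CM, Proposition 3.3]. Let $Z$ be a complete CAT(0) space of bounded geometry, that is, with uniform packing bounds, and let $\xi\in\partial Z$. The rays to $\xi$, with their asymptotic distance, form a pseudometric space. Its metric completion $Z_\xi$ is a CAT(0) space of bounded geometry, hence proper. This construction can be iterated only finitely many times.

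An isometry $\gamma$ fixing $\xi$ acts on $Z_\xi$. If it preserves the horospheres at $\xi$, it moves the class of a ray $c$ by $\lim_s d(c(s),\gamma c(s))$.

**(T2) Regularity.** Let $\mathcal H$ be the class of proper, geodesically complete CAT(0) spaces of dimension at most $n$ with Alexandrov curvature at least $-1$. It is compact under pointed convergence and closed under passing to direct factors.

Its members are Riemannian manifolds with $C^{1,\alpha}$ metrics and non-branching $C^2$ geodesics [BN]. Isometries between $C^1$ metrics are $C^2$ [CH, Ta]. The isometry groups are Lie groups, and their actions are jointly $C^2$ [MZ, Chapter V].

**(T3) Almost flat manifolds.** For each $\delta>0$ there is $\eta=\eta(n,\delta)>0$ with the following property. A closed $(n-1)$-manifold $(\Sigma,k)$ with $|K|\le\eta$ and diameter at most $1$ is diffeomorphic to an infranilmanifold. Moreover, it has a metric $k'$, lifting to a left-invariant metric on the nilpotent group, with
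$$\|k'-k\|_{C^1(k)}\le\delta,\qquad |K_{k'}|\le\delta .$$

This is the Gromov–Ruh theorem [Gr, Ru] in the quantitative form of [CFG, §§1, 3, 4], with base a point. That form assumes $|K|\le1$ and diameter at most $\varepsilon(n,\delta)$, and gives the $C^1$ estimate together with $|K_{k'}|\le C(n,\delta)$. Apply it to $\eta k$ and scale back.

**(T4) Curvature and $C^1$ approximation.** Write $R(u,v)=K(u,v)|u\wedge v|^2$. In coordinates, the covariant curvature tensor is the sum of a constant-coefficient linear expression in the second derivatives of the metric and a smooth function of its 1-jet. This has two consequences.

(i) Curvature bounds, read as distributional inequalities on constant coordinate vector fields, pass to $C^1$ limits. For $C^{1,1}$ metrics they are equivalent to bounds almost everywhere. Mollification preserves them up to $o(1)$.

(ii) Suppose that $g_0,g_1$ have $K\le-\kappa<0$, and let $0\le\chi\le1$. Then $(1-\chi)g_0+\chi g_1$ has $K\le-\kappa/2$, provided $\|g_1-g_0\|_{C^1(g_0)}$ is small in terms of $n$, $\kappa$ and $\|\chi\|_{C^2(g_0)}$. Indeed, its curvature tensor differs from $(1-\chi)R_0+\chi R_1$ by an error controlled by this $C^1$ distance.

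We call a $C^{1,1}$ metric *negatively curved* if locally its curvature is almost everywhere bounded above by a negative constant. By (i) and (ii), it can be smoothed near any compact set while keeping negative curvature.

## 3. The end is a horospherical cusp

The first lemma uses the iterated transverse spaces of Caprace and Monod, as does [JW2].

**Lemma 3.1.** *A finitely generated discrete group $\Delta\le\operatorname{Isom}X$ of subexponential growth is virtually nilpotent.*

*Proof.* Put $Z_0=X$. As long as $\Delta$ fixes a point $\xi_j\in\partial Z_j$, put $Z_{j+1}=(Z_j)_{\xi_j}$. By (T1) this stops at some $Z_m$. Since $\Delta$ is amenable and has no fixed point in $\partial Z_m$, it preserves a flat $E\subset Z_m$, possibly a point [AB].

The action on $E$ and the $m$ Busemann characters give a homomorphism $\Delta\to\operatorname{Isom}E\times\mathbb R^m$. Its image is virtually solvable, by the Tits alternative for linear groups.

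Let $F$ be a finite subset of the kernel. By (T1) and downward induction on $j$,
$$\inf_{z\in Z_j}\max_{\gamma\in F}d(z,\gamma z)=0 .$$
For $j=0$, the Margulis lemma shows that $\langle F\rangle$ is virtually nilpotent. Hence $\Delta$ is elementary amenable. A finitely generated elementary amenable group of subexponential growth is virtually nilpotent [Ch]. ∎

Fix a thin subexponential end. Choose a connected neighbourhood $U$, with compact smooth boundary, that satisfies both definitions. Let $\Gamma$ be the image of $\pi_1U$ in $\pi_1M$. Then $\overline U$ lifts isometrically to a closed subset of $X/\Gamma$. We identify it with this lift.

**Proposition 3.2.** *The group $\Gamma$ has a normal nilpotent subgroup $\Lambda$ of finite index. It preserves a Busemann function $-t$ and acts cocompactly on its level sets. Moreover, $U$ contains $\{t\ge T\}/\Gamma$ for some $T$, and differs from it by a bounded set.*

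*Proof.* Each finitely generated subgroup of $\Gamma$ is torsion-free and virtually nilpotent. Its Hirsch length $m$ equals its cohomological dimension, so $m\le n$. Its quotient by its Fitting subgroup is a finite subgroup of $GL_m(\mathbb Z)$ [De], and so has order at most $3^{m^2}$ by reduction modulo 3.

Thus every finitely generated subgroup has a finite nonempty set of normal nilpotent subgroups of class at most $n$ and index at most $3^{n^2}$. These sets form an inverse system under restriction. A point of the inverse limit gives $\Lambda$.

We claim that there is no minimal nonempty closed convex $\Gamma$-invariant set $C\subset X$. Suppose there is one. Split it invariantly as $E\times C'$, where $E$ is Euclidean and $C'$ has no nontrivial Clifford translation, that is, no nontrivial isometry of constant displacement [BH, II.6.15].

Let $z$ be central in the image of $\Lambda$ in $\operatorname{Isom}C'$. It has finitely many $\Gamma$-conjugates $z_j$. Write $d_z(x)=d(x,zx)$. The function $\sum d_{z_j}^2$ is convex and invariant, hence constant by minimality. Therefore $d_z^2$ is affine along geodesics. Since $d_z$ is convex, it is constant, and $z=1$.

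So $\Lambda$ acts trivially on $C'$. Then $\Gamma$ has a fixed point in $C'$, and $C'$ is a point. By Bieberbach's theorem, $\Gamma$ acts cocompactly on a flat in $X$. Projection to this flat bounds the injectivity radius of $X/\Gamma$ from below, contradicting thinness. This proves the claim.

By Zorn's lemma there are therefore invariant closed convex sets $C_j$ with $d(o,C_j)\to\infty$, for a fixed $o\in X$. The projections $x_j\in C_j$ of $o$ subconverge to some $\xi\in\partial X$. For $\gamma\in\Gamma$,
$$d(x_j,\gamma x_j)\le d(o,\gamma o),\qquad d(\gamma o,x_j)\ge d(o,x_j).$$
The first inequality shows that $\Gamma$ fixes $\xi$. The second shows that its Busemann character is nonnegative, hence zero. Let $-t$ be a Busemann function at $\xi$.

The gradient flow of $t$ identifies $X/\Gamma$ with $\mathbb R\times S_0$, where $S_0$ is connected. The injectivity radius does not decrease along a backward gradient ray, so such a ray eventually stays outside $U$. Thus $U$ and its complement are both unbounded, and $X/\Gamma$ has at least two ends. This forces $S_0$ to be compact, and $U$ to be a neighbourhood of the end $t\to+\infty$ only. ∎

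Recall that $t$ is $C^2$, with $|\nabla t|=1$ and $-g\le\operatorname{Hess}t\le0$.

## 4. A homogeneous limit of the cusp

### 4.1. Nilpotent groups acting cocompactly on horospheres

A *triple* $(Y,t,L)$ consists of a space $Y\in\mathcal H$, a Busemann function $-t$, and a closed nilpotent group $L\le\operatorname{Isom}Y$ that preserves $t$ and acts cocompactly on its level sets $H_s$.

The gradient flow $\varphi_s$ of $t$ consists of equivariant homeomorphisms, which are 1-Lipschitz for $s\ge0$. Hence displacement functions of elements of $L$, and the diameters of $H_s/L$, are nonincreasing under the flow. Here $H_s$ carries the restricted metric of $Y$.

A *limit* of a triple is an equivariant pointed limit of $(Y,q_j,t-t(q_j),L)$ with $t(q_j)\to\infty$. It is again a triple. Indeed, the limit flow lines are mutually asymptotic, so the limit of $-t+t(q_j)$ is a Busemann function. The nilpotency class and the diameter bound also persist. By a diagonal argument, limits of limits are limits.

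**Lemma 4.1.** *In a triple, $L$ acts freely.*

*Proof.* Suppose that a central element $z\ne1$ fixes a point $x$. Its fixed set $F$ is convex and invariant under $L$ and the flow. So for some $D$, the horoball $\{t\ge t(x)\}$ lies in the closed $D$-neighbourhood of $F$.

Since geodesics do not branch, $F$ has empty interior. Choose $y\notin F$ with $t(y)\ge t(x)+D$. Extend the shortest segment from $F$ to $y$ by length $D$. The endpoint lies in the horoball and has distance greater than $D$ from $F$, a contradiction.

Compact groups have fixed points, so the centre of $L$ has no nontrivial compact subgroup. Let $L_j$ be the upper central series. The continuous homomorphisms
$$L_{j+1}/L_j\to L_j/L_{j-1},\qquad x\mapsto[x,a]\quad(a\in L),$$
separate points. By induction, none of these quotients has a nontrivial compact subgroup, and hence neither does $L$. Point stabilizers are compact, so they are trivial. ∎

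**Lemma 4.2.** *In a triple, every axial element $h\in L$ is central.*

*Proof.* Let $\ell$ be the translation length of $h$. Its centralizer acts on $\operatorname{Min}(h)=W\times\mathbb R$, by translations on the second factor. This defines a homomorphism $\tau$ from the centralizer to $\mathbb R$, with $\tau(h)=\ell$.

Assume inductively that $h$ commutes with $L_j$, and let $a\in L_{j+1}$. Put $h_m=a^mha^{-m}$ and $c=h_1h^{-1}\in L_j$. Then
$$h_m=(a^{m-1}ca^{1-m})\cdots(aca^{-1})\,c\,h ,$$
so $h_m$ commutes with $h$. Conjugation by $a$ is unipotent on the abelianization of $L_j$. Hence $\tau(h_m)$ is a polynomial in $m\ge0$. Its absolute value is at most the translation length of $h_m$, which is $\ell$. So it is constant, and $\tau(h_1)=\ell$.

The axial isometry $h_1$ preserves $\operatorname{Min}(h)$. By projection, it attains its minimal displacement $\ell$ at some $y\in\operatorname{Min}(h)$. Since $\tau(h_1)=\ell$, we have $h_1y=hy$. Lemma 4.1 gives $h_1=h$, completing the induction. ∎

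**Lemma 4.3.** *Suppose that no limit of $(Y,t,L)$ has a nontrivial Clifford translation preserving its Busemann function. Then the transverse space $Z$ of $Y$, at the centre of the horospheres $H_s$, is a point. In every limit, the group acts simply transitively on each horosphere.*

*Proof.* First we show that every $h\in L$ has translation length zero. Suppose that $h$ has translation length $\ell>0$. Choose $q_j$ with $d_h(q_j)\to\ell$. By flowing forward, we may arrange $t(q_j)\to\infty$.

In a limit based at the $q_j$, the isometry $h$ subconverges to an axial element $h'$. By Lemma 4.2, $h'$ is central. Thus $d_{h'}$ is invariant under the limit group, and so is bounded on a horoball. In a further limit, $h'$ subconverges to an isometry whose displacement is bounded and at least $\ell$. A bounded convex function on a geodesically complete space is constant. This gives a forbidden Clifford translation.

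The action of $L$ on the proper CAT(0) space $Z$ is cobounded, so there is a minimal nonempty closed convex invariant subset $Z'$. If $Z$ were unbounded, the image of $L$ in $\operatorname{Isom}Z'$ would be nontrivial, and so would have a nontrivial central element. By minimality this element would have constant positive displacement on $Z'$. A preimage in $L$ would have positive translation length on $Z$, and hence on $Y$. So $Z$ is compact.

The closure $\overline L$ of the image of $L$ in $\operatorname{Isom}Z$ fixes the circumcentre of $Z$. Geodesic contraction to this point shows that $Z/\overline L$ is contractible.

On the compact space $H_0/L$, the pseudometrics $\inf_{a\in L}d(\varphi_sx,a\varphi_sy)$ are equicontinuous for $s\ge0$ and decrease to $\inf_{a\in L}d_Z(x,ay)$. They therefore converge uniformly, and $H_s/L\to Z/\overline L$ in the Gromov–Hausdorff sense. Consequently, for every limit $(Y_\infty,t_\infty,L_\infty)$,
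$$Y_\infty/L_\infty\ \text{ is homeomorphic to }\ \mathbb R\times(Z/\overline L).$$
By Lemma 4.1 and (T2), this quotient is a manifold. It is contractible and has two ends, so it is a line. Thus $Z/\overline L$ is a point, and $L_\infty$ is simply transitive on horospheres. Finally, $\overline L$ is transitive on $Z$ and has a fixed point, so $Z$ is a point. ∎

### 4.2. The model

A *limit of the cusp* is an equivariant pointed limit $(Y,p,t,G)$ of $(X,p_i,t-T_i,\Gamma)$, where $T_i=t(p_i)\to\infty$.

For an inner product $h$ on a nilpotent Lie algebra, put $\mu(h)^2=\sum_{i,j}|[e_i,e_j]|^2$, computed in an orthonormal basis. The corresponding left-invariant metric satisfies
$$\operatorname{scal}_h=-\tfrac14\mu(h)^2,\qquad |K_h|\le C(n)\mu(h)^2. \tag{1}$$

**Proposition 4.4.** *Some limit of the cusp has the form*
$$Y=(\mathbb R\times N,\ dt^2+g_t),\qquad N=\mathbb R^k\times N',\qquad g_t=g_E\oplus g'_t .$$
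*Here $N'$ is a simply connected nilpotent Lie group, $g_E$ is Euclidean, and $g'_t$ is a locally $C^{1,1}$ family of left-invariant metrics. Moreover:*

1. *$-1\le K\le0$ almost everywhere.*
2. *$G$ acts trivially on $\mathbb R$, and cocompactly on $N$ by affine maps. Their automorphism parts preserve both factors and every $g_t$.*
3. *$\mu(g_t)\le2n$, and $B_t:=-\frac12\dot g_t$ satisfies $0\le B_t\le g_t$.*
4. *There is $a_0>0$ such that $B'_t:=-\frac12\dot g'_t\ge a_0g'_t$ for all large $t$.*

*Proof.* In any limit of the cusp, the Clifford translations preserving $t$ form a vector group $\mathbb R^k$. They give a $G$-invariant splitting $Y=\mathbb R^k\times Y'$, with $t$ a function on $Y'$. Choose a limit for which $k$ is maximal.

After passing to a subsequence, $\Lambda$ converges to a normal nilpotent subgroup of $G$. Let $L$ be the closure of its projection to $\operatorname{Isom}Y'$. Then $(Y',t,L)$ is a triple. If $Y''$ is a limit of it, then $\mathbb R^k\times Y''$ is a limit of the cusp. By maximality of $k$, Lemma 4.3 applies. This proves:

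(†) *In every limit of the cusp with $k$ maximal, the transverse space of $Y'$ is a point.*

Replace $(Y,G)$ by a further limit, and let $N'$ be the corresponding limit of $L$. By Lemma 4.3, $N'$ is simply transitive on the horospheres of the new factor $Y'$. These are contractible, so $N'$ is a simply connected nilpotent Lie group. The group $G$ normalizes both $\mathbb R^k$ and $N'$.

Let $c$ be a gradient line of $t$, parametrized by $t$. By (T2), the map $(t,x)\mapsto xc(t)$ is a $C^2$ diffeomorphism $\mathbb R\times N\to Y$. It puts the metric in the stated form, with $g_t$ of class $C^1$. Since $G$ normalizes both factors and commutes with the flow, (2) follows.

By Cheeger–Gromov compactness, the metric is locally a $C^1$ limit of smooth metrics with $-1\le K\le0$. This property survives a $C^2$ change of coordinates, by smooth approximation of the change. So the curvature bounds hold distributionally. The Hessian bounds for $t$ also pass to the limit, and give $0\le B_t\le g_t$.

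With $A=g_t^{-1}B_t$, the radial curvature is $R(\partial_t,v)=-\frac12\ddot g_t(v,v)+|Av|^2$. It follows that
$$0\le\ddot g_t\le4g_t. \tag{2}$$
Thus $g_t$ is locally $C^{1,1}$, and assertion (1) holds. The Gauss equation and $B_t\ge0$ give $K_{g_t}\ge-1$. The scalar curvature formula above then gives $\mu(g_t)\le2n$, completing (3).

Suppose that (4) fails. Then there are $t_j\to\infty$ and $g'_{t_j}$-unit vectors $v_j$ with $B'_{t_j}(v_j,v_j)\to0$. Work in $g'_{t_j}$-orthonormal bases. After passing to a subsequence, the brackets converge to a nilpotent bracket. By the bounds on $\dot g_t$ and $\ddot g_t$, we may also assume that $g'_{t_j+s}$ converges in $C^1_{\rm loc}$ to a family of inner products $g''_s$.

Exponential coordinates show that $Y''=(\mathbb R\times N'',ds^2+g''_s)$ is a pointed limit of $Y'$, where $N''$ is the group with the limit bracket. For some $v\neq0$, the convex nonincreasing function $g''_s(v,v)$ has derivative zero at $s=0$. It is therefore constant for $s\ge0$.

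So $\mathfrak k=\{u:g''_s(u,u)\to0\text{ as }s\to\infty\}$ is a proper subspace. It is an ideal, because $|[u,w]|_s\le2n|u|_s|w|_s$. The form $\lim_sg''_s$ defines a left-invariant Riemannian metric on $N''/\exp\mathfrak k$. The projection $Y''\to N''/\exp\mathfrak k$ is 1-Lipschitz, nonconstant, and constant along gradient lines. Hence the transverse space of $Y''$ is not a point, contradicting (†). ∎

Fix this model and a sequence $p_i$ realizing it.

### 4.3. Transferring tensors back to the cusp

The smoothing and averaging in the next lemma follow the methods of [CFG].

**Lemma 4.5.** *After passing to a subsequence, there are smooth embeddings $F_i$ into $X$, defined on open sets exhausting $\mathbb R\times N$ and realizing the pointed convergence, such that:*

1. *$F_i^*g\to dt^2+g_t$ and $t\circ F_i-T_i\to t$ in $C^1_{\rm loc}$.*
2. *For every smooth $G$-invariant tensor field $P$ on $\mathbb R\times N$ and every bounded open interval $J$, there are smooth $\Gamma$-invariant fields $P_i$ on $\{t-T_i\in J\}$, for large $i$, with $F_i^*P_i\to P$ in $C^\infty_{\rm loc}(J\times N)$.*

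*Proof.* Run the Ricci flow on $X/\Gamma$ for a short time $\tau_0$, and lift it to a family $g(\tau)$ on $X$. Put $g_*=g(\tau_0)$. Shi's estimates $|\nabla^jRm|\le C_j\tau^{-j/2}$ [Shi] give the following:

- the metrics $g(\tau)$ are uniformly equivalent;
- $\|g(\tau)-g\|_{C^1(g_*)}\to0$ as $\tau\to0$;
- for fixed $\tau>0$, all $g_*$-covariant derivatives of $g(\tau)$ are bounded.

The metric $g_*$ has bounded curvature and curvature derivatives. Its unit balls have volume bounded below, so its injectivity radius is bounded below.

A subsequence of $(X,g_*,p_i)$ therefore converges smoothly to a manifold $Y_*$, through embeddings $f_i$. The action of $\Gamma$ converges smoothly as well. By the estimates above, $f_i^*g$ subconverges in $C^1_{\rm loc}$. So does $t\circ f_i-T_i$, whose Hessians are bounded. We obtain a $G$-equivariant isometry $\Psi:\mathbb R\times N\to Y_*$ for the limit of $f_i^*g$. It is $C^2$ by (T2).

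On any compact interval of $t$-values, $\Psi$ can be $C^2$-approximated by smooth equivariant maps. To see this, choose a smooth compactly supported $\omega\ge0$ with $\int_G\omega(a^{-1}y)\,da=1$ on that region, for a left Haar measure. Choose a smooth $C^2$-approximation $\Psi'$ of $\Psi$ near $\operatorname{supp}\omega$. Send $y$ to the centre of mass of the points $a\Psi'(a^{-1}y)$, with weights $\omega(a^{-1}y)\,da$, taken in the smooth limit of $g_*$.

Take such approximations $\Psi_j$ on growing intervals, with errors tending to zero. Put $F_i=f_i\Psi_{j(i)}$, restricted to growing bounded sets, where $j(i)\to\infty$ sufficiently slowly. Then (1) holds. In addition:

(∗) If $d(p_i,\gamma_ip_i)$ is bounded, then $F_i^{-1}\gamma_iF_i$ subconverges in $C^\infty_{\rm loc}$ to an element of $G$. Every element of $G$ arises as such a limit.

Now fix $J$. The slab $\{t-T_i\in J\}$ lies within a distance $R_0$ of $\Gamma p_i$, where $R_0$ is independent of $i$. Choose a smooth compactly supported $\chi\ge0$ on $\mathbb R\times N$, equal to $1$ on $B(p,R_0+2)$. Put $\chi_i=\chi\circ F_i^{-1}$ and
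$$P_i=\frac{\sum_{\gamma\in\Gamma}\gamma^*(\chi_i\,F_{i*}P)}{\sum_{\gamma\in\Gamma}\gamma^*\chi_i}.$$

Let $m_i(R)=\#\{\gamma:d(p_i,\gamma p_i)\le R\}$. On the slab, the denominator is at least $m_i(1)$. At each point at most $m_i(R_1)$ terms contribute, for a fixed $R_1$. Covering $B(p_i,R_1)$ by balls of radius $1/2$ gives $m_i(R_1)\le Cm_i(1)$.

Hence, for each order of differentiation, the sum of the norms of the derivatives of the normalized weights is bounded on compact sets, independently of $i$. By (∗), the contributing tensors $F_i^*\gamma^*F_{i*}P$ converge smoothly to $P$, uniformly in $\gamma$. This proves (2). ∎

We call $P_i$ the *transfer* of $P$. Since each slab lies within bounded distance of $\Gamma p_i$, local convergence gives uniform estimates on every slightly smaller slab.

Let $t_i$ and $V_i$ be the transfers of $t$ and $\partial_t$, with $V_i$ normalized so that $dt_i(V_i)=1$. For a compact interval $I\subset J$, the flow of $V_i$ gives an identification
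$$\{t_i\in I\}/\Gamma\cong I\times\Sigma_i, \tag{3}$$
where $\Sigma_i$ is a smooth closed manifold. The lifted product structures converge smoothly to $I\times N$.

Since $dt_i(\nabla t)\to1$, each slice meets every gradient line of $t$ exactly once, transversally. Flowing along a smooth approximation of $\nabla t$ shows that the region beyond a slice is diffeomorphic to $[0,\infty)\times\Sigma_i$. The same flow identifies the open horospherical cusp with $(0,\infty)\times\Sigma_i$.

If $h$ is a left-invariant, $G$-invariant metric on $N$, its transfer restricts to metrics $k_i$ on a slice $\Sigma_i$. Smooth convergence and (∗) give
$$\limsup_i\sup|K_{k_i}|\le\sup|K_h|,\qquad
\limsup_i\operatorname{diam}(\Sigma_i,k_i)\le\operatorname{diam}(N/G,h). \tag{4}$$

## 5. Deforming the model

Consider a metric $ds^2+h_s$, where the $h_s$ are left-invariant metrics on a simply connected nilpotent Lie group of dimension less than $n$. Put $B=-\frac12\dot h$ and $A=h^{-1}B$.

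Every tangent 2-plane has a basis $a\partial_s+u,\ v$ with $u,v$ tangent to the group. The Gauss, Codazzi and Riccati equations give
$$R(a\partial_s+u,v)=a^2\rho(v)+2aC(u,v)+R_h(u,v)-B^\wedge(u,v), \tag{5}$$
where
$$\begin{aligned}
\rho(v)&=\dot B(v,v)+|Av|^2,\\
C(u,v)&=(\nabla_uB)(v,v)-(\nabla_vB)(u,v),\\
B^\wedge(u,v)&=B(u,u)B(v,v)-B(u,v)^2 .
\end{aligned}$$
For nonnegative forms, $(B_1+B_2)^\wedge\ge B_1^\wedge+B_2^\wedge$.

All constructions in this section preserve invariance under those automorphisms that preserve the input data. So does smoothing by mollification in $s$.

The first lemma is a version of the cusp construction of Shen [Sh] and Belegradek–Kapovitch [BK]. Given $h$, let $\mathfrak v_j$ be the orthogonal complement of the $(j+1)$-st term of the lower central series in the $j$-th term. For $w>0$, put
$$h^w_s=\bigoplus_je^{-2wj^2s}\,h|_{\mathfrak v_j},\qquad s\ge0 .$$

**Lemma 5.1.** *We have*
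$$h^w_s\le e^{-2ws}h,\qquad \mu(h^w_s)\le e^{-2ws}\mu(h),\qquad wh^w_s\le B_s\le n^2wh^w_s .$$
*There is $c_n>0$ such that $ds^2+h^w_s$ is pinched whenever $\mu(h)\le c_nw$.*

*Proof.* The first and third estimates are immediate. The second holds because $[\mathfrak v_i,\mathfrak v_j]\subset\bigoplus_{l\ge i+j}\mathfrak v_l$, and $l^2-i^2-j^2\ge2$ in this range.

Here $\rho(v)=-|Av|^2$. So the first and last terms in (5) contribute sectional curvature in $[-n^4w^2,-w^2]$. The other terms contribute $O(w\mu(h)+\mu(h)^2)$, with constants depending only on $n$. ∎

The next lemma is the familiar rounding of a corner of the favourable sign. It allows us to decrease $B$ abruptly.

**Lemma 5.2.** *Suppose that a negatively curved $C^{1,1}$ metric of the above form ends with data $(h,B^-)$. Suppose that a smooth negatively curved one, $ds^2+h_s^+$, begins with data $(h,B^+)$, where $B^->B^+\ge0$. Then the two can be joined into a negatively curved $C^{1,1}$ metric, by inserting a short layer and changing the second metric only near its beginning.*

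*Proof.* Insert the layer
$$h_s=h-2sB^-+\frac{s^2}{\delta}(B^--B^+),\qquad 0\le s\le\delta .$$
On it, $B_s$ decreases linearly from $B^-$ to $B^+$. As $\delta\to0$, the term $C$ stays bounded, and
$$\rho(v)\le(-c/\delta+O(1))|v|^2$$
for some $c>0$. Since $B_s\ge B^+$ and $h_s\to h$, we also have $R_{h_s}-B_s^\wedge\le-c'|u\wedge v|^2$, with $c'>0$ independent of small $\delta$. Taking $u\perp v$ in (5) shows that the layer is negatively curved.

Continue with $h^+_{s-\delta}+\chi(s-\delta)(h_\delta-h)$, where $\chi$ is a fixed cutoff of small support, equal to $1$ near $0$. This matches the layer to first order. It is an $O(\delta)$ perturbation of the second metric in $C^2$, so it is negatively curved for small $\delta$. ∎

Lemma 5.1 requires $B$ to be large compared with the brackets. The following deformation achieves this in the contracting directions.

**Lemma 5.3.** *Let $dt^2+g_t$ have $K\le0$ almost everywhere and $B\ge0$. Let $\sigma,\lambda$ be smooth functions with*
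$$\sigma>0,\qquad\sigma'<0,\qquad\lambda\ge1,\qquad\lambda'\le\sigma .$$
*Put $\beta=\exp(-\int_0^t\sigma/\lambda)$ and $\alpha=\beta/\lambda$. Then $\hat g=\alpha^2dt^2+\beta^2g_t$ is negatively curved. After rescaling $\hat g$ by $\beta(t_1)^{-2}$, the slice $t=t_1$ has data*
$$\bigl(g_{t_1},\ \sigma(t_1)g_{t_1}+\lambda(t_1)B_{t_1}\bigr).$$

*Proof.* Use the parameter $ds=\alpha\,dt$, so that $d\beta/ds=-\sigma$. Take all norms with respect to $g_t$. The terms of (5) for $\hat g$ are given by
$$\hat B=\beta(\sigma g_t+\lambda B),\qquad \hat C=\beta\lambda C,\qquad R_{\beta^2g_t}=\beta^2R_{g_t},$$
$$\hat\rho(v)=\lambda^2\rho(v)+\lambda\sigma'|v|^2+\lambda(\lambda'-\sigma)B(v,v).$$
The last identity is the sum of
$$\partial_s\hat B=-\sigma(\sigma g_t+\lambda B)+\lambda(\sigma'g_t-2\sigma B+\lambda'B+\lambda\dot B)$$
and
$$\hat B(\beta^2g_t)^{-1}\hat B=\sigma^2g_t+2\sigma\lambda B+\lambda^2Bg_t^{-1}B .$$

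Also $(\sigma g_t+\lambda B)^\wedge\ge\sigma^2|u\wedge v|^2+B^\wedge$. Substituting in (5), we obtain
$$\hat R(a\partial_s+u,v)\le R(a\lambda\partial_t+\beta u,v)+a^2\lambda\sigma'|v|^2-\beta^2\sigma^2|u\wedge v|^2 .$$
The first term on the right is nonpositive. The sum of the other two is negative on every 2-plane, locally uniformly. The last assertion follows from the formula for $\hat B$. ∎

**Proposition 5.4.** *Take the model of Proposition 4.4. Let $\varepsilon,\eta>0$, let $\sigma:\mathbb R\to(\varepsilon/2,\varepsilon)$ be smooth with $\sigma'<0$, and put $\psi(t)=-\int_0^t\sigma$. For some $b>2$ there is a negatively curved $C^{1,1}$ metric $\hat g$ on $[-2,b]\times N$, invariant under $N$ and $G$, such that:*

1. *On $[-2,2]\times N$, it equals $e^{2\psi}(dt^2+g_t)$.*
2. *On a final interval, after reparametrization, it is a constant multiple of $ds^2+e^{-2s}h$, $0\le s\le4$. Here $|K_h|<\eta$ and $\operatorname{diam}(N/G,h)<1$.*

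*Proof.* Put $c=\varepsilon/4$ and fix $w\ge\max(c,2n/c_n)$. We join three pieces.

*First piece.* Choose $\lambda$ with $\lambda=1$ for $t\le2$, with $0\le\lambda'\le\varepsilon/2$, and with $\lambda\to\infty$. Use the metric of Lemma 5.3 on $[-2,t_1]$. It satisfies (1). By Proposition 4.4(4), we can take $t_1$ so large that
$$\sigma(t_1)g_{t_1}+\lambda(t_1)B_{t_1}>c\,g_E\oplus n^2w\,g'_{t_1}. \tag{6}$$
For the rest of the construction we rescale by $\beta(t_1)^{-2}$, and undo this at the end.

*Second piece.* On $0\le s\le s_1$, take
$$ds^2+e^{-2cs}g_E+(g'_{t_1})^w_s .$$
The metric $ds^2+(g'_{t_1})^w_s$ is negatively curved by Lemma 5.1, or is one-dimensional. On it, the function $e^{-cs}$ has nonzero gradient and positive definite Hessian $e^{-cs}(c^2ds^2+cB_s)$. The second piece is the warped product with this warping function and flat fibre $\mathbb R^k$. It is therefore negatively curved, by the curvature formula of Bishop and O'Neill [BO]. By (6) and Lemma 5.2, it can be joined to the first piece.

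Let $h_1$ be its terminal slice metric. Its terminal form $B$ is at least $ch_1$. By Lemma 5.1, both $\sup|K_{h_1}|$ and $\operatorname{diam}(N/G,h_1)$ tend to zero as $s_1\to\infty$.

*Third piece.* Take $dr^2+e^{-cr}h_1$ on $0\le r\le8/c$. With $s=cr/2$ and $h=(c/2)^2h_1$, this is a constant multiple of $ds^2+e^{-2s}h$ on $0\le s\le4$. For large $s_1$, it is negatively curved and satisfies (2). Its initial form $B$ is $(c/2)h_1$, so Lemma 5.2 joins it to the second piece.

The joining changes the third piece near $r=0$. To retain an unchanged final interval, construct it on $0\le s\le5$ and shift $s$ by $1$. This only replaces $h$ by $e^{-2}h$, so (2) still holds for large $s_1$. Finally, reparametrize the added pieces smoothly by $t\in[t_1,b]$. ∎

## 6. Proofs of the main results

### Proof of Theorem A

Proposition 3.2 gives the horospherical cusp. In the model, let $h=(g_0)^1_s$ be the metric of Lemma 5.1, with $w=1$. It is $G$-invariant. As $s\to\infty$, both $\sup|K_h|$ and $\operatorname{diam}(N/G,h)$ tend to zero.

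Fix a large $s$ and then a large $i$. By (4) and (T3), $\Sigma_i$ is diffeomorphic to an infranilmanifold. By §4.3, the cusp is diffeomorphic to $(0,\infty)\times\Sigma_i$. The group $\Gamma=\pi_1\Sigma_i$ has Hirsch length $n-1$, so the index bound follows as in the proof of Proposition 3.2. ∎

### Proof of Theorem B

Normalize $t$ so that $S=\{t=0\}/\Gamma$.

**Step 1: a conformal change.** Let $f=f(t)$ satisfy $f'\le0$. For a plane with $g$-orthonormal basis $u,v$, put $\theta=dt(u)^2+dt(v)^2\in[0,1]$. Since $f'\operatorname{Hess}t\ge0$, the formula for a conformal change gives
$$e^{2f}K_{e^{2f}g}\le K_g-f''\theta-(f')^2(1-\theta). \tag{7}$$

By compactness, $K_g<0$ on $\{0\le t\le3r\}/\Gamma$ for some $r>0$. Fix a smooth cutoff $\chi$, equal to $0$ for $t\le r$ and to $1$ for $t\ge2r$. Choose a smooth $\sigma:\mathbb R\to(\varepsilon/2,\varepsilon)$ with $-\varepsilon<\sigma'<0$, and put
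$$f_i(t)=-\int_0^t\chi(x)\,\sigma(x-T_i)\,dx .$$

On $[0,3r]$, we have $\|f_i\|_{C^2}=O(\varepsilon)$, uniformly in $i$. Fix $\varepsilon$ so small that $e^{2f_i}g$ is negatively curved on this collar for all $i$. For $t\ge2r$ we have $f_i'<0<f_i''$. By (7), the $C^2$ metric $e^{2f_i}g$ is therefore negatively curved on all of $\{t\ge0\}/\Gamma$. It equals $g$ for $t\le r$.

Let $\psi$ be as in Proposition 5.4. On $\{|t-T_i|\le2\}$, for large $i$, the metric $e^{2f_i}g$ is a constant multiple of
$$g^{(i)}=e^{2\psi(t-T_i)}g .$$
By (7), $g^{(i)}$ has a negative upper curvature bound there that is independent of $i$.

**Step 2: inserting the deformed model.** Fix a small $\delta>0$, depending only on $n$, as required in Step 3. Choose $\eta\le\delta$ as in (T3). Let $\hat g$ be given by Proposition 5.4. By Lemma 4.5(1),
$$F_i^*g^{(i)}\to\hat g\quad\text{in }C^1_{\rm loc}((-2,2)\times N).$$

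Mollify $\hat g$ in $t$, leaving the part $s\ge1/2$ of its final warped piece unchanged. By (T4), this gives smooth $G$-invariant metrics $\tilde g$ arbitrarily $C^1$-close to $\hat g$, with a negative upper curvature bound independent of the approximation.

Transfer $\tilde g$ to metrics $\tilde g_i$ on the cusp, discarding a small interval at each end of $[-2,b]$. First choose $\tilde g$ close enough to $\hat g$, and then choose $i$ large. Then $\tilde g_i$ has a fixed negative upper curvature bound, and on $\{|t-T_i|\le1\}$ it is as $C^1$-close to $g^{(i)}$ as we wish.

A fixed cutoff function of $t-T_i$ has uniformly bounded $C^2$ norm, because $\operatorname{Hess}t$ is bounded. So (T4)(ii) lets us interpolate from $g^{(i)}$ to $\tilde g_i$ over this slab while keeping negative curvature. Multiply by $e^{2f_i(T_i)}$ to match the metric of Step 1.

**Step 3: attaching a pinched cusp.** Use the product structure (3) on the final piece. After a constant rescaling, our metric on $[1,3]\times\Sigma_i$ differs in $C^2$ by $o(1)$ from
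$$ds^2+e^{-2s}k_i ,$$
where $k_i$ is the transfer of $h$. By (4), for large $i$ we have $|K_{k_i}|\le\eta$ and $\operatorname{diam}(\Sigma_i,k_i)\le1$.

Let $k'$ be the infranil metric supplied by (T3). For small $\delta$ and large $i$, both our metric and $ds^2+e^{-2s}k'$ have $K\le-1/2$ on $[1,3]\times\Sigma_i$. Their $C^1$ distance is $O(\delta)+o(1)$, with a dimensional constant. By (T4)(ii), we can interpolate to $ds^2+e^{-2s}k'$ over $1\le s\le2$.

At $s=3$, the slice data are $(k'',k'')$, where $k''=e^{-6}k'$. Put $w=1/(2n^2)$. By (1), $\mu(k'')=O(\sqrt\delta)$, so $\mu(k'')\le c_nw$ if $\delta$ is small enough. Lemma 5.1 then gives a pinched metric
$$ds^2+(k'')^w_s,\qquad s\ge0 ,$$
whose initial form $B$ is at most $k''/2$. Attach it by Lemma 5.2.

The deck group of the infranilmanifold acts by affine isometries, so these constructions descend to $\Sigma_i$. The attached cusp is complete. It has finite volume, since its slices shrink exponentially. If $\Gamma$ is virtually abelian, the nilpotent Lie group is abelian and the cusp eventually has constant curvature.

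The region we replaced is diffeomorphic to $[0,\infty)\times\Sigma_i$, so we have defined a metric on $M$. It is $C^{1,1}$, and it is smooth outside a compact subset of $\{t>0\}/\Gamma$. Smooth it there by (T4). Beyond $S$, the result has $K<0$ everywhere and is pinched outside a compact set. Hence it is pinched on the whole region beyond $S$. ∎

### Proof of Corollary C

For (3)⇒(2), rescale the metric; a pinched Hadamard manifold satisfies the visibility axiom. The implication (2)⇒(1) is [JW1, Theorem 5.1].

Assume (1). By Theorem A, every end is isolated. The space of ends is compact, so there are finitely many. Choose disjoint cusps that avoid the given compact set, and apply Theorem B in each. Their complement is compact and has $K<0$. The resulting metric is therefore complete, pinched and of finite volume. ∎
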